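\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H.\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}^d}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of homogenization\\ for periodic degenerate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On large scales, a periodic diffusion with centered drift behaves like a Brownian motion.
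Hairer and Pardoux showed that this remains true, with the classical formulas for the
effective coefficients, when the noise is allowed to vanish on an open set.

We give a short proof of their theorem. The $\CC^1$ regularity of the corrector, which they
obtain by Malliavin calculus, follows from stopping a martingale when the process enters the
region where it is hypoelliptic. One application of It\^o's formula then yields both the
martingale decomposition and the ergodic theorem.
\end{abstract}

\section{Introduction}

This note concerns the behaviour as $\eps\to0$ of the diffusion on $\R^d$
\begin{equation}\label{sde}
X^{x,\eps}_t=x+\int_0^t\Bigl(\frac1\eps b+c\Bigr)\Bigl(\frac{X^{x,\eps}_s}{\eps}\Bigr)\,ds
+\int_0^t\sigma\Bigl(\frac{X^{x,\eps}_s}{\eps}\Bigr)\,dW_s\;,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion and $b$, $c$, $\sigma$ are periodic.
Through the Feynman--Kac formula, this process governs the homogenization of elliptic and
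parabolic equations for the operator
\[
\mathcal L_\eps=\frac12\sum_{i,j}a_{ij}\Bigl(\frac x\eps\Bigr)\partial_i\partial_j
+\sum_i\Bigl(\frac1\eps b_i+c_i\Bigr)\Bigl(\frac x\eps\Bigr)\partial_i\;,
\qquad a=\sigma\sigma^*\;.
\]
For elliptic $a$, one removes the singular drift with a smooth corrector $\hat b$ and applies
the martingale central limit theorem, see \cite{Fre64,BLP78,Par99}. Hairer and Pardoux
\cite[Theorem~3.1]{HP08} extended the result to matrices $a$ that may vanish on an open set.
Their argument has three parts. The first is a Doeblin condition, uniform in $\eps$, for the
drifts $b+\eps c$; together with the convergence of the invariant measures $\mu_\eps$, it leads
to an ergodic theorem. The second is a gradient estimate showing that $\hat b\in\CC^1$. It uses
Malliavin calculus for two Brownian motions glued at a hitting time, and the spectral gap
criterion of \cite{HM08}. The third is an It\^o formula for $\hat b$, obtained by mollification
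and a commutator estimate.

The gradient estimate is quoted in later work such as \cite{PS11}. Sandri\'c and Valenti\'c
\cite{SaV21} expressed a doubt about the proof in \cite{HP08} and gave another one, assuming
ellipticity on an open set. For $c=0$ they need no hypothesis on the Jacobian of the flow. For
$c\neq0$ they keep that hypothesis, and they too go through the measures $\mu_\eps$.

We prove the theorem of \cite{HP08} in full, using only the semigroup $\CP_t$ of the process with
$\eps=1$ and $c=0$. The main point is that the hitting time does not have to be differentiated.
The gradient of $\CP_tf$, transported by the Jacobian of the flow, is a martingale, so it can be
\emph{stopped} in the hypoelliptic region, where H\"ormander's theorem bounds it by an
oscillation (Lemma~\ref{le:grad}). We then apply It\^o's formula to the smooth functions
$\int_0^n\CP_tf\,dt$ (Lemma~\ref{le:ito}). This replaces the commutator estimate, and it also
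gives the ergodic theorem, so that the measures $\mu_\eps$ never appear.

The individual devices are not new. The derivative martingale is that of Elworthy and Li
\cite{EL94}, and its combination with optional stopping appears in the work of Krylov
\cite{Kry04}, Thalmaier \cite{Tha97}, and Arnaudon and Thalmaier \cite{AT10}. From
\cite{HP08,HM08} we keep the idea of pairing a mixing estimate with a partial contraction of
gradients, and from \cite{HP08} the semicontinuity argument that reduces the hypoelliptic region
to a compact set. Lemma~\ref{le:mix} is a form of Doeblin's argument, and approximate correctors
are standard, see \cite{KV86}.

Section~2 states the assumptions and proves the estimates on $\CP_t$. Section~3 deduces the
theorem. Section~4, which is not used in the proof, explains which drift has to enter the
bracket condition. We do not revisit the description of the range of the effective diffusivity
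or the applications to PDEs given in \cite{HP08}.

\section{Assumptions and preliminary results}

\begin{assumption}\label{h1}
The coefficients $b$, $c$ and $\sigma=(\sigma_1,\dots,\sigma_m)$ are smooth and
$\mathbf Z^d$-periodic.
\end{assumption}

Let $Y^x$ be the solution on the torus $\T$ of
\[
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t\;,\qquad Y_0=x\;,
\]
and let $J^x_t=D_xY^x_t$ be its Jacobian. Its semigroup is $\CP_t$ and its generator is
\[
L=b_0+\frac12\sum_j\sigma_j^2\;,\qquad b_0=b-\frac12\sum_j(D\sigma_j)\sigma_j\;,
\]
where vector fields act as derivations. For $u\in L^2_{\mathrm{loc}}(\R_+;\R^m)$, we write
$z^x_u$ for the solution of $\dot z=b_0(z)+\sigma(z)u$ with $z(0)=x$.

\begin{assumption}\label{h2}
The Lie algebra generated by $\sigma_1,\dots,\sigma_m$ has full rank on a non-empty connected
open set $U\subset\T$. Moreover, there is $t_0>0$ such that every $x\in\T$ admits a control $u$
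with $z^x_u(t_0)\in U$.
\end{assumption}

Let $V\subset\T$ be the set where the parabolic H\"ormander condition holds, that is, where the
Lie algebra generated by $\partial_t+b_0,\sigma_1,\dots,\sigma_m$ has rank $d+1$. It is open and
contains $U$. We denote by $\tau^x_V$ the first time at which $Y^x$ is in $V$, and by $|J|$ the
operator norm of $J$.

\begin{assumption}\label{h3}
There is $T>0$ such that $\E\bigl(|J^x_T|\,;\,\tau^x_V\ge T\bigr)<1$ for every $x\in\T$.
\end{assumption}

\begin{remark}\label{re:hyp}
In \cite{HP08}, \ref{h2} is also required for the drifts $b+\eps c$, and \ref{h3} is required
with a supremum over $x$. We need neither. The bracket condition is written there with the
letter $b$, which has to be read as the Stratonovich drift $b_0$. With the It\^o drift, the
differentiability of the corrector asserted in \cite{HP08} would be false, see
Section~\ref{sec:ex}.
\end{remark}

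We use the following classical results and no others.

\begin{itemize}
\item \emph{Stochastic flows} \cite{Kun90}. The pair $(Y^x_t,J^x_t)$ is almost surely continuous
in $(t,x)$, and $\sup_x\E\sup_{s\le t}|J^x_s|^2<\infty$ for every $t$. For smooth $f$, the
function $\CP_tf(x)$ is smooth on $\R_+\times\T$, solves $\partial_t\CP_tf=L\CP_tf$, and satisfies
\begin{equation}\label{e:deriv}
\nabla\CP_tf(x)=\E\bigl(\nabla f(Y^x_t)\,J^x_t\bigr)\;.
\end{equation}

\item \emph{H\"ormander's theorem} \cite{Hor67}. If smooth vector fields $\xi_0,\dots,\xi_m$
generate a Lie algebra of full rank on an open set, then every distribution $v$ with
$(\xi_0+\sum_{j\ge1}\xi_j^2)v=0$ on that set is smooth there.

\item \emph{Chow's theorem} \cite{Cho39}. For $U$ as in \ref{h2} and $y,y'\in U$, there is a
piecewise constant $w\colon[0,1]\to\R^m$ such that the solution of $\dot\zeta=\sigma(\zeta)w$,
$\zeta(0)=y$, has $\zeta(1)=y'$.

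\item \emph{The support theorem} \cite{StV72}. If $z^x_u(t)$ lies in an open set $B$ for some
$u$, then $\P(Y^x_t\in B)>0$.

\item \emph{The martingale central limit theorem} \cite[Theorem~7.1.4]{EK86}. Let $M^\eps$ be
continuous $\R^d$-valued martingales starting at $0$, with $\langle M^\eps\rangle_t\to tA$ in
probability for every $t$, where $A$ is a deterministic matrix. Then $M^\eps$ converges in law in
$\CC(\R_+;\R^d)$ to a Brownian motion with covariance $A$.
\end{itemize}

Below, $\|\cdot\|$ is the supremum norm, $\osc_Bf=\sup_Bf-\inf_Bf$, and $\osc f=\osc_{\T}f$.
Note that $\osc\CP_tf$ is non-increasing in $t$. Constants implicit in $\lesssim$ do not depend
on $f$, $t$ or $x$. The first two lemmas express H\"ormander's theorem and \ref{h2} in terms of
$\CP_t$.

\begin{lemma}\label{le:loc}
Assume \ref{h1}. For every compact $K\subset V$, one has
$\sup_K|\nabla\CP_1f|\lesssim\osc f$ for $f\in\CC(\T)$.
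\end{lemma}

\begin{proof}
Approximating $f$ uniformly by smooth functions, we see that $v(t,x)=\CP_{-t}f(x)$ solves
$(\partial_t+L)v=0$ for $t<0$ in the sense of distributions. By H\"ormander's theorem,
$\CP_1f$ is smooth in $V$. Take $\chi\in\CC^\infty_c(V)$ equal to $1$ near $K$. The linear map
$f\mapsto\chi\CP_1f$ sends $\CC(\T)$ into $\CC^1(\T)$ and is continuous for the supremum norms.
Its graph is therefore closed, so it is bounded from $\CC(\T)$ to $\CC^1(\T)$. Apply this to
$f-\min f$.
\end{proof}

\begin{lemma}\label{le:acc}
Assume \ref{h1} and \ref{h2}. For every non-empty open $B\subset U$, one has
$\inf_x\P(Y^x_{t_0}\in B)>0$.
\end{lemma}

\begin{proof}
Fix $x$, take $u$ from \ref{h2}, and let $w$ be a control from Chow's theorem leading from
$z^x_u(t_0)$ to a point $y'\in B$. Use $u$ up to time $t_0-\eta$, and then the control $w(s)/\eta$
at time $t_0-\eta+\eta s$. As a function of $s\in[0,1]$, the last piece of the trajectory solves
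\[
\dot\zeta=\eta\,b_0(\zeta)+\sigma(\zeta)w\;,\qquad \zeta(0)=z^x_u(t_0-\eta)\;.
\]
By continuous dependence, $\zeta(1)\to y'$ as $\eta\to0$, so $\zeta(1)\in B$ for small $\eta$.
The support theorem gives $\P(Y^x_{t_0}\in B)>0$. This probability is lower semicontinuous in
$x$, and $\T$ is compact.
\end{proof}

\begin{lemma}\label{le:mix}
Assume \ref{h1} and \ref{h2}. Then $\CP_t$ has a unique invariant probability measure $\mu$, and
there is $\rho>0$ such that
\[
\|\CP_tf-\mu(f)\|\le\osc\CP_tf\lesssim e^{-\rho t}\osc f\;,\qquad f\in\CC(\T)\;.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:loc}, there is a small ball $B\subset U$ such that
$\osc_B\CP_1f\le\frac12\osc f$ for all $f$. Let $\beta>0$ be the infimum in Lemma~\ref{le:acc}.
For every $g\in\CC(\T)$,
\[
\beta\inf_Bg+(1-\beta)\min g\;\le\;\CP_{t_0}g\;\le\;\beta\sup_Bg+(1-\beta)\max g\;.
\]
With $g=\CP_1f$ this gives $\osc\CP_{t_0+1}f\le(1-\beta/2)\osc f$, whence the exponential decay.
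The nested intervals $[\min\CP_tf,\max\CP_tf]$ thus shrink to a point $\mu(f)$. The functional
$\mu$ is linear, positive, normalized and invariant. Any invariant probability measure $\nu$
satisfies $\nu(f)=\nu(\CP_tf)\to\mu(f)$.
\end{proof}

We come to the central estimate.

\begin{lemma}\label{le:grad}
Assume \ref{h1}--\ref{h3}. There is $\gamma>0$ such that
$\|\nabla\CP_tf\|\lesssim e^{-\gamma t}\|\nabla f\|$ for all smooth $f$ and all $t\ge0$.
\end{lemma}

\begin{proof}
We first replace $V$ in \ref{h3} by a compact subset. Choose a continuous $h\ge0$ on $\T$ with
$V=\{h>0\}$, and set
\[
F(x,\delta)=\E\Bigl(|J^x_T|\,;\,\max_{s\le T}h(Y^x_s)\le\delta\Bigr)\;,\qquad\delta\ge0\;.
\]
The integrand is upper semicontinuous in $(x,\delta)$ and bounded in $L^2$, hence uniformly
integrable. By Fatou's lemma, $F$ is upper semicontinuous. The open set $\{F<1\}$ contains
$\T\times\{0\}$ by \ref{h3}, so it contains $\T\times\{\delta\}$ for some $\delta>0$, and
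$\theta=\max_xF(x,\delta)<1$. If $\tau$ is the first time at which $Y^x$ is in the compact set
$K=\{h\ge\delta\}\subset V$, we therefore have
\begin{equation}\label{e:theta}
\E\bigl(|J^x_T|\,;\,\tau>T\bigr)\le\theta\qquad\text{for all }x\;.
\end{equation}

Now fix $x$ and $t\ge1$. By \eqref{e:deriv}, the Markov property and the chain rule for the flow,
\[
\nabla\CP_{t+T-s}f(Y^x_s)\,J^x_s=\E\bigl(\nabla f(Y^x_{t+T})\,J^x_{t+T}\,\big|\,\mathcal F_s\bigr)\;,
\qquad0\le s\le T\;,
\]
where $(\mathcal F_s)$ is the filtration of $W$. The left-hand side is thus a continuous
martingale. Stopping it at $\tau\wedge T$ gives
\[
\nabla\CP_{t+T}f(x)=\E\bigl(\nabla\CP_tf(Y^x_T)\,J^x_T\,;\,\tau>T\bigr)
+\E\bigl(\nabla\CP_{t+T-\tau}f(Y^x_\tau)\,J^x_\tau\,;\,\tau\le T\bigr)\;.
\]
The first term is at most $\theta\|\nabla\CP_tf\|$ in norm, by \eqref{e:theta}. In the second,
$Y^x_\tau\in K$ and $t+T-\tau\ge t$. For every $r\ge t$, Lemmas~\ref{le:loc} and~\ref{le:mix} give
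\[
\sup_K|\nabla\CP_rf|\lesssim\osc\CP_{r-1}f\lesssim e^{-\rho t}\|\nabla f\|\;.
\]
Since $\E\sup_{s\le T}|J^x_s|$ is bounded in $x$, there is a constant $\kappa$ such that
\[
\|\nabla\CP_{t+T}f\|\le\theta\,\|\nabla\CP_tf\|+\kappa\,e^{-\rho t}\|\nabla f\|\;,\qquad t\ge1\;.
\]
Choose $\gamma\in(0,\rho]$ with $\theta e^{\gamma T}<1$, and put
$G(t)=e^{\gamma t}\|\nabla\CP_tf\|$. Then
$G(t+T)\le\theta e^{\gamma T}G(t)+\kappa e^{\gamma T}\|\nabla f\|$ for $t\ge1$, while
$G\lesssim\|\nabla f\|$ on $[0,T+1]$ by \eqref{e:deriv}. Iterating, we get
$G\lesssim\|\nabla f\|$ on $\R_+$.
\end{proof}

For smooth $f$ with $\mu(f)=0$, Lemmas~\ref{le:mix} and~\ref{le:grad} show that the smooth
functions $f_n=\int_0^n\CP_tf\,dt$ satisfy
\begin{equation}\label{e:approx}
f_n\to\hat f:=\int_0^\infty\CP_tf\,dt\quad\text{in }\CC^1(\T)\;,\qquad
Lf_n=\CP_nf-f\to-f\quad\text{uniformly}\;.
\end{equation}
In particular, $\hat f$ is a $\CC^1$ solution of $L\hat f+f=0$ in the sense of distributions.
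Our last assumption allows us to apply this to the components of $b$.

\begin{assumption}\label{h4}
One has $\mu(b)=0$.
\end{assumption}

\section{The homogenization result}

\begin{theorem}[Hairer--Pardoux]\label{th:homo}
Assume \ref{h1}--\ref{h4}. Then $\hat b=\int_0^\infty\CP_tb\,dt$ belongs to $\CC^1(\T;\R^d)$.
For every $x\in\R^d$, the process $X^{x,\eps}$ converges in law as $\eps\to0$, in
$\CC(\R_+;\R^d)$ with the locally uniform topology, to $x+Ct+A^{1/2}B_t$. Here $B$ is a standard
$d$-dimensional Brownian motion, and
\[
C=\int_{\T}(I+\nabla\hat b)\,c\,d\mu\;,\qquad
A=\int_{\T}(I+\nabla\hat b)\,a\,(I+\nabla\hat b)^*\,d\mu\;.
\]
\end{theorem}

Write $Z_t=X^{x,\eps}_t/\eps$. The theorem rests on the following identity, which we shall use
twice.

\begin{lemma}\label{le:ito}
Let $f\in\CC^\infty(\T)$ with $\mu(f)=0$. Almost surely, for all $t\ge0$,
\begin{equation}\label{e:ito}
\frac1\eps\int_0^tf(Z_s)\,ds=\eps\hat f(Z_0)-\eps\hat f(Z_t)
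+\int_0^t(\nabla\hat f\,c)(Z_s)\,ds+\int_0^t(\nabla\hat f\,\sigma)(Z_s)\,dW_s\;.
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula for the smooth function $f_n$ reads
\[
\eps f_n(Z_t)-\eps f_n(Z_0)=\int_0^t\Bigl(\frac1\eps Lf_n+\nabla f_n\,c\Bigr)(Z_s)\,ds
+\int_0^t(\nabla f_n\,\sigma)(Z_s)\,dW_s\;.
\]
Let $n\to\infty$ with $\eps$ fixed. By \eqref{e:approx} and It\^o's isometry, every term
converges in $L^2$. Both sides of the limiting identity are continuous in $t$.
\end{proof}

\begin{corollary}\label{co:erg}
For every $g\in\CC(\T)$ and $R>0$,
\[
\lim_{\eps\to0}\E\sup_{t\le R}\Bigl|\int_0^tg(Z_s)\,ds-t\mu(g)\Bigr|=0\;.
\]
\end{corollary}

\begin{proof}
If $g$ is smooth, multiply \eqref{e:ito} for $f=g-\mu(g)$ by $\eps$. As $\hat f$ and
$\nabla\hat f$ are bounded, Doob's inequality shows that the expectation is $O(\eps)$. The
general case follows by density, since replacing $g$ by $g'$ changes the expectation by at most
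$2R\|g-g'\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homo}]
The regularity of $\hat b$ is contained in \eqref{e:approx}. Substituting \eqref{e:ito} for the
components of $b$ into \eqref{sde}, we obtain
\[
X^{x,\eps}_t=x+\eps\bigl(\hat b(Z_0)-\hat b(Z_t)\bigr)
+\int_0^t\bigl((I+\nabla\hat b)c\bigr)(Z_s)\,ds+M^\eps_t\;,
\]
where $M^\eps_t=\int_0^t\bigl((I+\nabla\hat b)\sigma\bigr)(Z_s)\,dW_s$. The second term is
$O(\eps)$ uniformly. Since $\nabla\hat b$ is continuous, Corollary~\ref{co:erg} shows that the
third term tends to $Ct$ in probability, locally uniformly in $t$. It also shows that
\[
\langle M^\eps\rangle_t=\int_0^t\bigl((I+\nabla\hat b)\,a\,(I+\nabla\hat b)^*\bigr)(Z_s)\,ds\to tA
\]
in probability. The martingale central limit theorem and Slutsky's lemma complete the proof.
\end{proof}

\section{A counterexample}\label{sec:ex}

We justify Remark~\ref{re:hyp} with an example in which \ref{h1}, \ref{h2} and \ref{h4} hold, and
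the bracket condition formed with the It\^o drift $b$ holds everywhere, but
$\hat b\notin\CC^1$. If $V$ were defined with $b$, then $\tau^x_V$ would vanish and \ref{h3} would
hold trivially in this example.

Take $d=m=2$ and $c=0$, and use the coordinates $p=x_1$, $q=x_2-\sin2\pi x_1$. Let $\alpha$ be
smooth and $1$-periodic, zero on $[-\frac14,\frac14]$ and positive on $(\frac14,\frac34)$.
Define $Y$ by
\[
dp_t=dW^1_t\;,\qquad dq_t=4\sin(2\pi q_t)\,dt+\alpha(p_t)\,dW^2_t\;.
\]
Then $\sigma_1=\partial_p$ and $\sigma_2=\alpha(p)\partial_q$, while the It\^o drift in the
variables $x$ is
\[
b=(4\sin2\pi q-2\pi^2\sin2\pi p)\,\partial_q\;.
\]
The brackets $[\sigma_1,b]$ and $[\sigma_1,[\sigma_1,b]]$ are non-zero constant multiples of
$\cos(2\pi p)\partial_q$ and $\sin(2\pi p)\partial_q$. Together with $\sigma_1$, they span the
plane at every point. Assumption~\ref{h2} holds with $U=\{\frac14<p<\frac34\}$. By uniqueness,
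$\mu$ is symmetric under $q\mapsto-q$, and its $p$-marginal is uniform. This gives \ref{h4}.

Suppose that $\hat b\in\CC^1$, and lift the process to $\R^2$. The function
$\varphi=x_2+\hat b_2$ equals $\lim_{t\to\infty}\E(q_t+\sin2\pi p_t)$, so that
$\varphi(p,q)=\E\varphi(p_t,q_t)$. It is non-decreasing in $q$, because
$\partial q_t/\partial q=\exp\bigl(8\pi\int_0^t\cos2\pi q_s\,ds\bigr)>0$. Hence
$\psi=\partial_q\varphi$ is continuous, periodic and non-negative, and
\begin{equation}\label{e:psi}
\psi(p,q)=\E\Bigl(\psi(p_t,q_t)\exp\Bigl(8\pi\int_0^t\cos2\pi q_s\,ds\Bigr)\Bigr)\;.
\end{equation}
Since $\int_0^1\psi(p,q)\,dq=1$ for every $p$, the function $\psi$ is positive on a non-empty open
subset of $U$. Lemma~\ref{le:acc} and \eqref{e:psi} with $t=t_0$ then give $\min\psi>0$.

Now start from $(0,0)$. On the event that $|p_s|<\frac14$ for all $s\le t$, we have $q_s=0$ on
$[0,t]$. This event has probability at least $e^{-2\pi^2t}$, as one sees by stopping the
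martingale $e^{2\pi^2s}\cos2\pi p_s$ when $|p_s|$ reaches $\frac14$. By \eqref{e:psi},
\[
\psi(0,0)\ge e^{2\pi(4-\pi)t}\min\psi\qquad\text{for all }t\;,
\]
which is impossible.

\end{document}
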